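\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
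\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title[Principal bundles on ruled surfaces]{Existence of semistable principal bundles on irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the topological types of the semistable principal bundles on any surface ruled over a curve of genus $g\geq 1$, minimal or not, for every simple structure group and every polarisation, and those of the stable bundles for generic polarisations. This gives the least charge of an antiselfdual connection for every K\"ahler metric on such a surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

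Let $X$ be a smooth complex projective surface and $G$ a connected complex group with simple Lie algebra $\fg$. A topological $G$-bundle $E$ on $X$ is determined by its {\bf class} $c(E)\in H^2(X;\pi_1(G))$ and its {\bf charge}
$$
  k(E)=\frac{1}{2h}\,c_2(\ad E),
$$
where $h$ is the dual Coxeter number. Two bundles of the same class are isomorphic outside a ball and differ by an element of $\pi_3(G)=\ZZ$, which is the difference of their charges (see~\cite[section 8]{AHS} for the normalisation). So the charges in a given class form a coset of $\ZZ$.

The existence problem asks which pairs $(c,k)$ are realised by holomorphic bundles that are slope semistable, or stable, for a given polarisation $H$. By the Hitchin--Kobayashi correspondence~\cite{RS}~\cite{AB}, it governs which bundles carry antiselfdual connections for a K\"ahler metric in the class $H$. Bogomolov's inequality gives $k\geq 0$. In the other direction, there are existence theorems for large $k$ by Taubes~\cite{Taubes} and, for stable principal bundles, by Balaji~\cite{Balaji}. These do not locate the threshold.

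For vector bundles the exact answer is known on $\PP^2$~\cite{DLP} and on the Hirzebruch surfaces~\cite{CH}. On a $\PP^1$-bundle over a curve of genus $g\geq 1$, the rank two case was studied in~\cite{Qin}~\cite{ApB}. Yoshioka solved the problem in every rank when the invariant $e$ of the surface is bigger than $2g-2$~\cite{Y1}, and recently when $g=1$~\cite{Y2}. For rank two bundles on non-minimal ruled surfaces see~\cite{ACM}. We know of no exact result in the literature for the other structure groups on these surfaces.

From now on $\pi:X\to C$ is a morphism onto a smooth curve of genus $g\geq 1$ whose general fibre is $\PP^1$. Thus $X$ is an arbitrary irregular surface of Kodaira dimension $-\infty$. The group $\NS=H^2(X;\ZZ)$ is free and consists of divisor classes. We write $F$ for the class of a fibre. A {\bf polarisation} is a real ample class (equivalently, a K\"ahler class) $H$, which we scale so that $H\cdot F=1$.

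Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $Y$ be the cocharacter lattice, $\alpha_i$ the simple roots and $\varpi_i$ the fundamental weights. A $T$-bundle has a Chern class $D\in\NS\otimes Y$. The induced $G$-bundle has as class the image of $D$ in $\NS\otimes\pi_1(G)$, and it has charge $-D^2/2$. Here $D^2$ is computed with the intersection form and the invariant form on $Y$ for which the short coroots have square $2$. We call $D$ {\bf admissible} if
$$
  \alpha_i(D\cdot F)\geq 0\quad\text{and}\quad\varpi_i(D\cdot H)\leq 0\qquad\text{for all }i,
$$
and we put
\begin{equation}
\label{eqn:kH}
  k_H(c)=\min\{-D^2/2 \;:\; D\text{ admissible of class }c\}.
\end{equation}
We shall prove that the charges of the $H$-semistable $G$-bundles of class $c$ are exactly $k_H(c),\,k_H(c)+1,\,k_H(c)+2,\ldots$ (theorem~\ref{thm:main}). If $H$ lies on no wall, all of them are charges of stable bundles, with the possible exception of $k=0$ when $g=1$ (theorem~\ref{thm:stable}).

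As in~\cite{Qin}~\cite{Y1}, we move the polarisation along the ray $H+tF$ and show that the moduli space cannot become empty as $t$ decreases. In~\cite{Y1}~\cite{Y2} this is done by a dimension count, which uses $K_X\cdot H<0$ to make the moduli problem unobstructed. That inequality fails in general, and we use the Jacobian of $C$ instead. For rank two walls on irregular surfaces, Mu\~noz~\cite{Munoz}, extending the flips of Friedman and Qin~\cite{FQ}, lets the extension spaces vary over the Jacobian and finds their Chern character by Riemann--Roch. The same computation, classical for bundles on curves~\cite{Raynaud}~\cite{MS}, shows that the extension space needed to cross a wall is never zero. We can then reverse the destabilising extension explicitly.

\begin{rem}
\label{rem:reductive}
Nothing is lost by taking $\fg$ simple. A connected reductive group is a finite cover of the product of a torus and of its simple adjoint factors. Holomorphic structures lift uniquely along finite covers of bundles, every topological torus bundle on $X$ has a holomorphic structure, and (semi)stability is tested on the simple factors. So our results apply to all connected reductive groups.
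\end{rem}

Section~\ref{sec:wall} contains the wall-crossing argument. We apply it to semistable bundles in section~\ref{sec:ss} and to stable bundles in section~\ref{sec:stable}. In section~\ref{sec:minimal} we reduce the criterion to a single inequality when $X$ is minimal. The case that we leave open, stable bundles for a polarisation on a wall, is formulated as a conjecture in section~\ref{sec:conj}. The appendix shows that on non-minimal surfaces the bundles of least charge can be arbitrarily unbalanced on the fibres.

\section{Wall-crossing}
\label{sec:wall}

Put $H_t=H+tF$ for $0\leq t<\infty$, and $H_\infty=F$. For a real class $A$, we write $\deg_A$ and $\mu_A$ for the degree and slope of a sheaf. We need to work with all the Levi subgroups of $G$ at once.

\begin{notation}
\label{not:levi}
The letters $L$, $M$ denote Levi subgroups of $G$ containing $T$ (possibly $G$ itself), with Lie algebras $\fl$, $\fm$.
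\begin{itemize}
\item $\fa=Y\otimes\RR\subset\fg$, and $\la\,,\ra$ is the invariant form on $\fg$ normalised as above. So $\sum_\alpha\alpha(y)^2=2h\la y,y\ra$ for $y\in\fa$, the sum being over all roots.
\item $\fa_M\subset\fa$ is the common kernel of the roots of $M$. Weights of the connected centre of $M$ are regarded as linear forms on $\fa_M$.
\item For an $M$-bundle $E$ and a representation $V$, $E(V)$ is the associated vector bundle, and $\ad E=E(\fm)$.
\item An $M$-bundle $E$ has a class $c(E)\in\NS\otimes\pi_1(M)$. Its charge is that of the induced $G$-bundle, $k(E)=-\ch_2E(\fg)/2h$.
\item $d(E)\in\NS\otimes\fa_M$ is the image of $c(E)$ under the orthogonal projection $\fa\to\fa_M$. The line bundle given by a character $\chi$ has Chern class $\chi(d(E))$.
\item $\Lambda\subset\NS\otimes\fa$ is the lattice generated by the projections of $\NS\otimes Y$ to all the $\NS\otimes\fa_M$. It contains every $d(E)$.
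\end{itemize}
\end{notation}

By a {\bf reduction} of an $M$-bundle $E$ to a parabolic subgroup $P\subset M$ we mean a reduction $E_P$ outside a finite subset of $X$. As $M/P$ is projective, this is the same as a reduction at the generic point. It defines a saturated subsheaf $\ad E_P\subset\ad E$. If $L$ is the Levi factor of $P$, the induced $L$-bundle extends uniquely to an $L$-bundle $E_L$ on $X$~\cite[th\'eor\`eme 6.13]{CTS}. We call
$$
  \delta=d(E_L)-d(E)\in\Lambda
$$
the {\bf type} of the reduction. It lies in $\NS\otimes(\fa_L\cap\fa_M^\perp)$, so $d(E_L)^2=d(E)^2+\delta^2$.

The class $c(E_L)$ maps to $c(E)$, since removing points does not change $H^2$. Grade $\fg=\bigoplus\fg_j$ by a central cocharacter of $L$ defining $P$. The reduction gives a filtration of $E(\fg)$ whose quotients are torsion free, with double duals $E_L(\fg_j)$. If $\ell$ is the sum of their colengths in the double duals, then
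\begin{equation}
\label{eqn:colength}
  k(E)=k(E_L)+\frac{\ell}{2h}\geq k(E_L).
\end{equation}

Let $A$ be a polarisation. The bundle $E$ is {\bf $A$-semistable} (resp.\ {\bf $A$-stable}) if $\deg_A\ad E_P\leq 0$ (resp.\ $<0$) for every reduction to a maximal parabolic subgroup. For such a reduction, the degree vanishes exactly when $\delta\cdot A=0$. We use the following known facts.
\begin{itemize}
\item[(a)] $E$ is $A$-semistable if and only if the vector bundle $\ad E$ is. In that case, if the connected centre of $M$ acts on $V$ by a character $\chi$, then $E(V)$ is $A$-semistable of slope $\chi(d(E)\cdot A)$ (see~\cite{RR}, and~\cite{AB} for K\"ahler classes).
\item[(b)] If $E$ is not $A$-semistable, it has a canonical reduction to a proper parabolic subgroup $P$. For it, $E_L$ is $A$-semistable and $\alpha(\delta\cdot A)>0$ for every root $\alpha$ in the unipotent radical of $P$~\cite{AAB}.
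\item[(c)] An $A$-semistable vector bundle of rank $r$ has $\ch_2\leq c_1^2/2r$ (Bogomolov's inequality; see~\cite{GKP} for real classes).
\item[(d)] The subsheaves $\cS$ of a fixed vector bundle $\cV$ with $\deg_A\cS\geq 0$ have finitely many first Chern classes. Indeed, the exterior powers of $\cV$ embed in sums of copies of a line bundle $J$, so $c_1(J)-c_1(\cS)$ is effective of bounded degree.
\end{itemize}
Applying (a) and (c) to the weight spaces of the centre in $\fg$, we get
\begin{equation}
\label{eqn:bog}
  k(E)\geq -d(E)^2/2\qquad\text{if $E$ is $A$-semistable.}
\end{equation}
Two more consequences of (a) will be used without comment. If $E$ is $A$-semistable and a reduction has $\delta\cdot A=0$, then $E_L$ is $A$-semistable. Conversely, an $A$-semistable $L$-bundle with $d(E_L)\cdot A\in\fa_M$ induces an $A$-semistable $M$-bundle. Finally, we call $E$ {\bf $H_\infty$-semistable} if no subsheaf of $\ad E$ has positive $F$-degree.

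For $x\in\NS\otimes\RR$ put
$$
  q(x)=-(x-(x\cdot H)F)^2=-x^2+2(x\cdot H)(x\cdot F).
$$
By the Hodge index theorem, $q$ is positive semidefinite with kernel $\RR F$. On $\NS\otimes\fa$ it induces the form
\begin{equation}
\label{eqn:q}
  q(\delta)=-\delta^2+2\la\delta\cdot H,\delta\cdot F\ra,
\end{equation}
and $q(\delta)+|\delta\cdot H|^2$ is positive definite.

\begin{lem}
\label{lem:finite}
Let $\beta\in\RR$. There are only finitely many $\delta\in\Lambda$ with $-\delta^2\leq\beta$ such that either $\delta\cdot F=0$ and $|\delta\cdot H|\leq\beta$, or $\delta\cdot H_t=0$ for some $0\leq t<\infty$.
\end{lem}

\begin{proof}
It is enough to bound $q(\delta)$ and $\delta\cdot H$. In the first case $q(\delta)=-\delta^2$. In the second case $\delta\cdot H=-t\,\delta\cdot F$, so
$$
  0\leq q(\delta)=-\delta^2-2|\delta\cdot H|\,|\delta\cdot F|\leq\beta .
$$
If $\delta\cdot F=0$ then $\delta\cdot H=0$. Otherwise $|\delta\cdot F|$ is bounded away from zero, as $\delta\cdot F$ lies in a lattice, and this bounds $|\delta\cdot H|$.
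\end{proof}

The next lemma is where we need $g\geq 1$. Recall that $H^1(C,\pi_*\cV)$ injects into $H^1(X,\cV)$.

\begin{lem}
\label{lem:jac}
Let $A$ be a polarisation and $\cV\neq 0$ an $A$-semistable vector bundle with $\deg_F\cV\geq 0$. Then $H^1(C,\pi_*\cV)\neq 0$ in each of the following cases:
\begin{enumerate}
\item $\deg_A\cV<0$;
\item $\deg_A\cV=0$ and $g\geq 2$;
\item $\deg_A\cV=0$, $g=1$, and $\cV$ is not the pull-back of a bundle on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
By Riemann--Roch on the general fibre, $W=\pi_*\cV$ is a vector bundle of rank at least $\rk\cV$. Let
$$
  \Theta=\{\xi\in\Pic^0(C)\;:\;H^0(C,W\otimes\xi)\neq 0\}.
$$
A point of $\Theta$ gives a non-zero map $\pi^*\xi^{-1}\to\cV$. So $\Theta$ is empty in case (1). In the other cases it is finite, since $\pi^*\xi^{-1}$ must be the double dual of a Jordan--H\"older factor of $\cV$. In particular $\chi(W)\leq 0$.

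Suppose that $H^1(W)=0$, so that $\chi(W)=0$. Twist $W$ by a Poincar\'e bundle and take the derived direct image on $\Pic^0(C)$. It is represented by a map between two vector bundles of the same rank, and $\Theta$ is the zero set of the determinant of this map. By Grothendieck--Riemann--Roch, the determinant is a section of a line bundle whose Chern class is $\rk W$ times the theta class. Hence $\Theta$ is non-empty of dimension $g-1$. This is impossible in cases (1) and (2).

In case (3), $W$ has degree zero and its general twist has no sections. So it is semistable, and by~\cite{Atiyah} it has a filtration $W_j$ whose quotients $\xi_j$ are line bundles of degree zero. Then $\pi^*W\to\cV$ is a map of $A$-semistable bundles of degree zero, and its kernel has degree zero. If the kernel is not zero, its first non-zero intersection with one of the $\pi^*W_j$ is a line bundle of degree zero which injects into $\pi^*\xi_j$. It is therefore isomorphic to $\pi^*\xi_j$. But $\pi_*$ of the kernel is zero, because $\pi_*\pi^*W\to\pi_*\cV$ is the identity. So $\pi^*W\to\cV$ is injective. Comparing ranks and degrees, it is an isomorphism, contrary to the hypothesis.
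\end{proof}

\begin{prop}
\label{prop:cross}
Let $0<s\leq\infty$ and let $E$ be an $H_s$-semistable $M$-bundle. Then there is an $M$-bundle $E'$ with $c(E')=c(E)$ and $k(E')\leq k(E)$ which is $H_t$-semistable for some $0<t<s$.
\end{prop}

\begin{proof}
Put $N=H_s$. Call a non-zero subsheaf $\cS\subset\ad E$ \emph{tight} if $\deg_N\cS=0$. Let $\iota(E)$ be the largest pair $(\mu_H(\cS),\rk\cS)$, in the lexicographic order, with $\cS$ tight. It exists by (d), since $\ad E$ is itself tight of slope zero.

For $0<t<s$ we have $H_t=aN+bH$ with $a,b>0$. So a subsheaf of $\ad E$ of non-negative $H_t$-degree has non-negative $H$-degree. By (d), we can fix $t$ so close to $s$ that all non-zero subsheaves of non-negative $H_t$-degree are tight. Write $A=H_t$. If $E$ is $A$-semistable we are done. If it is not, we shall construct a new $N$-semistable bundle with smaller $\iota$.

Take the canonical reduction of $E$ for $A$, with parabolic subgroup $P$, Levi factor $L$ and type $\delta$. For each maximal parabolic subgroup $P'\supset P$, the sheaf $\ad E_{P'}$ has positive $A$-degree, so it is tight. The characters $\det\fp'$ span the dual of $\fa_L\cap\fa_M^\perp$. Hence $\delta\cdot N=0$, and $y=\delta\cdot H=b^{-1}\delta\cdot A$ is not zero.

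Let $\fm=\bigoplus\fm_\nu$ be the decomposition into eigenspaces of $\ad y$, so that $\fl=\fm_0$ and $\fp=\fm_{\geq 0}$. Let $\tau>0$ be the largest eigenvalue. The bundle $\cV_\nu=E_L(\fm_\nu)$ is $A$-semistable, with $N$-degree zero, $H$-slope $\nu$ and $A$-slope $b\nu$. The $\cV_\nu$ are the double duals of the quotients of a filtration of $\ad E$ by tight subsheaves, starting with $\nu=\tau$. So they are also $N$-semistable, and
$$
  \iota(E)\geq(\tau,\rk\cV_\tau).
$$

The bundle $\cV_{-\tau}\cong\cV_\tau^\vee$ has negative $A$-degree. Its $F$-slope is $\tau/s$, which is zero if $s=\infty$. By lemma~\ref{lem:jac} there is a non-zero $\varepsilon\in H^1(X,\cV_{-\tau})$. Since $\fm_{-\tau}$ is an abelian subalgebra, $\varepsilon$ defines a lift of $E_L$ to the group $\exp(\fm_{-\tau})\rtimes L$. Let $E_1$ be the induced $M$-bundle. Topologically it is induced by $E_L$, so $c(E_1)=c(E)$ and $k(E_1)\leq k(E)$. There is an exact sequence
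\begin{equation}
\label{eqn:reverse}
  0\to\cB\to\ad E_1\to\cV_\tau\to 0,
\end{equation}
where $\cB$, the bundle associated to $\fm_{<\tau}$, is an iterated extension of the $\cV_\nu$ with $\nu<\tau$. In particular $E_1$ is $N$-semistable.

The sequence~\eqref{eqn:reverse} does not split. Indeed, for $u\in\fm_{-\tau}$ and $x\in\fm$ we have
$$
  \la y,[u,x]\ra=-\tau\la u,x\ra,
$$
and this vanishes for $x\in\fm_{<\tau}$. So $\la y,\cdot\ra$ defines a map $\cB\to\cO_X$, and the push-out of~\eqref{eqn:reverse} by this map is the extension with class $-\tau\varepsilon\neq 0$.

Now let $\cS\subset\ad E_1$ be tight with $\mu_H(\cS)\geq\tau$, that is, with $\mu_A(\cS)\geq b\tau$. Non-zero subsheaves of $\cB$ have $A$-slope less than $b\tau$, and those of $\cV_\tau$ have $A$-slope at most $b\tau$. So $\mu_H(\cS)=\tau$ and $\cS$ injects into $\cV_\tau$. If the ranks were equal we would have $\cS^{\vee\vee}=\cV_\tau$, and~\eqref{eqn:reverse} would split. Therefore
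$$
  \iota(E_1)<(\tau,\rk\cV_\tau)\leq\iota(E).
$$

We repeat the construction with $E_1$, choosing $t$ afresh, and so on. The pairs $(\tau,\rk\cV_\tau)$ decrease strictly. Every type $\delta$ that occurs satisfies $\delta\cdot N=0$ and, by~\eqref{eqn:colength} and~\eqref{eqn:bog},
\begin{equation}
\label{eqn:bound}
  -\delta^2\leq 2k(E)+d(E)^2 .
\end{equation}
Also $\delta\cdot H\in\fa_M^\perp$ stays bounded, since no root of $M$ takes on it a value larger than the first $\tau$. By lemma~\ref{lem:finite} only finitely many $\delta$ can occur, and $\delta$ determines the pair $(\tau,\rk\cV_\tau)$. So the process stops.
\end{proof}

\begin{thm}
\label{thm:monotone}
Let $0\leq t<s\leq\infty$ and let $E$ be an $H_s$-semistable $M$-bundle. Then there is an $H_t$-semistable $M$-bundle $E'$ with $c(E')=c(E)$ and $k(E')\leq k(E)$.
\end{thm}

\begin{proof}
Replacing $H$ by $H_t$, we can suppose $t=0$. Take $E'$ as in proposition~\ref{prop:cross}. Semistability is a closed condition on the polarisation, so there is a least $s_1\in[0,s)$ such that $E'$ is $H_{s_1}$-semistable.

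Suppose $s_1>0$. For each $0\leq u<s_1$ there is a reduction of $E'$ to a maximal parabolic subgroup with $\deg_{H_u}\ad E'_P>0$. Its $H$-degree is then positive too. By (d), a single Chern class serves for a sequence of values of $u$ tending to $s_1$. Its type satisfies $\delta\cdot H_{s_1}=0$ and $\delta\cdot F\neq 0$. The bundle $E'_L$ is $H_{s_1}$-semistable, so~\eqref{eqn:bound} holds. By lemma~\ref{lem:finite}, $s_1$ belongs to a finite set which depends only on $d(E)$ and on the upper bound $k(E)$ for the charge.

We now start again from $E'$ and $s_1$. We get numbers $s_1>s_2>\cdots$ which lie in this finite set as long as they are positive. So we reach zero.
\end{proof}

\section{The semistable case}
\label{sec:ss}

Theorem~\ref{thm:monotone} may lower the charge, so we need a way of raising it again. The families used for this are only defined outside a point. Let $X'\subset X$ be the complement of a finite set and $\cE$ an $M$-bundle on $X'\times\Aff^1$. We write $E_z$ for the extension to $X$ of $\cE|_{X'\times\{z\}}$. \emph{Very general} means outside a countable set.

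\begin{lem}
\label{lem:limit}
Let $z$ be very general and take a reduction of $E_z$ to a maximal parabolic subgroup $Q$. Then there are a smooth curve $S$, a finite map $S\to\Aff^1$, a point $o\in S$ over $0$, and a $Q$-reduction of the pull-back of $\cE$ over an open set $\Omega\subset X'\times S$ meeting $X'\times\{o\}$, with the following property. The resulting reduction of $E_0$ satisfies
$$
  c_1(\ad(E_0)_Q)=c_1(\ad(E_z)_Q)+[R]
$$
for an effective divisor $R$, and if $R=0$ then $\Omega$ contains all but finitely many points of $X'\times\{o\}$. In particular, if $E_0$ is $H$-semistable or $H$-stable, so is $E_z$.
\end{lem}

\begin{proof}
All the data are defined over a countable algebraically closed subfield of $\CC$. Take $z$ transcendental over it. The reduction is defined over a finitely generated extension, so it spreads out to a family of reductions, with constant Chern class, over a variety dominating $\Aff^1$. Choose in this variety a curve dominating $\Aff^1$, and let $S$ be the normalisation of $\Aff^1$ in its function field.

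Put $V=\bigwedge^{\dim\fq}\fm$, so that $M/Q$ is closed in $\PP(V)$. The family of reductions gives a saturated line subsheaf $\cL\subset\cE(V)$ on the smooth threefold $X'\times S$. The inclusion vanishes in codimension at least two, and it defines a $Q$-reduction on the open set $\Omega$ where it does not vanish. As $\cL$ extends to $X\times S$, its restrictions to the fibres all have the same Chern class, which is $c_1(\ad(E_z)_Q)$. On $X'\times\{o\}$ the inclusion is not identically zero, and we take for $R$ the divisorial part of its zero scheme.
\end{proof}

Every $G$-bundle $E$ has a {\bf splitting type}. This is a dominant $\lambda\in Y$ such that, for some non-empty affine open set $U\subset C$ with $\pi^{-1}U=\PP^1\times U$, the restriction of $E$ to $\pi^{-1}U$ is induced by the $T$-bundle $\lambda(\cO(1))$. Indeed, $G$-torsors over the field $\CC(C)$ are trivial~\cite{Steinberg}, and a $G$-bundle on the projective line over a field which is trivial at a rational point comes from a cocharacter~\cite{Gille}. In particular $E$ has a reduction to $B$ whose $T$-bundle has a class $D$ with $D\cdot F=\lambda$.

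The next construction is Serre's, carried out in the subgroup $SL_2$ of the highest root $\theta$. It is an algebraic form of grafting an instanton~\cite{Taubes}.

\begin{prop}
\label{prop:raise}
Let $E$ be a $G$-bundle. There are a point $p\in X$ and a $G$-bundle $\cE$ on $(X-p)\times\Aff^1$ such that $E_0=E$, and $c(E_z)=c(E)$, $k(E_z)=k(E)+1$ for $z\neq 0$.

If $\lambda=0$, we can arrange that the Kodaira--Spencer class in $H^1(X-p,\ad E)$ has image $n/uv$ in $H^2_p(\ad E)$. Here $u,v$ are local coordinates at $p$, and $n$ is any prescribed element of the fibre of $\ad E$ at $p$ which is conjugate to a highest root vector.
\end{prop}

\begin{proof}
Take $p\in\PP^1\times U$. The root space of $\theta$ gives a line subbundle $\cO(m)\subset\ad E$ on $\PP^1\times U$, with $m=\theta(\lambda)\geq 0$. It has no higher cohomology, so
$$
  H^1((\PP^1\times U)-p,\cO(m))\cong H^2_p(\cO(m)).
$$
Let $\varepsilon$ correspond to $1/uv$. The class $z\varepsilon$ defines a bundle on $((\PP^1\times U)-p)\times\Aff^1$ with group $\exp(\fg_\theta)\rtimes T$, which lifts $\lambda(\cO(1))$. Over $U-\pi(p)$ the class $\varepsilon$ vanishes. A trivialisation of it allows us to glue the induced $G$-bundle to the constant family $E$ over $C-\pi(p)$. This gives $\cE$. Clearly $E_0=E$ and the class is constant. If $\lambda=0$ we can change the trivialisation of $E$ over $U$ by any element of $G$, and this gives the last assertion.

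Let $z\neq 0$. The bundles $E$ and $E_z$ have reductions to $B$ which agree over $C-\pi(p)$ and have the same $T$-bundle. We apply~\eqref{eqn:colength} to both, grading $\fg$ by height. The colengths agree at all points but $p$, where $E$ contributes nothing. Near $p$, the bundle $E_z$ is induced through the $SL_2$ of $\theta$ by the locally free extension
$$
  0\to\cO\to\cK\to I_p\to 0 .
$$
Since $\sum_\alpha\alpha(\theta^\vee)^2=4h$, the $SL_2$-module $\fg$ is the sum of one adjoint representation, $2h-4$ standard ones and trivial ones. The summands can be taken $T$-invariant. The quotients of the filtration are $\cO,I_p$ for $\cK$, and $\cO,I_p,I_p^2$ for $\Sym^2\cK$. So the colength at $p$ is $(2h-4)+(1+3)=2h$, and $k(E_z)=k(E)+1$.
\end{proof}

Next we check that the minimum in~\eqref{eqn:kH} exists and is found by a finite computation. We write $\{x\}\in[0,1)$ for the fractional part of $x$.

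\begin{lem}
\label{lem:formula}
We have
$$
  k_H(c)=\min_D\Big(\frac12\,q(D)+\sum_i\{-\varpi_i(D\cdot H)\}\,\la\alpha_i^\vee,D\cdot F\ra\Big),
$$
where $D$ runs over the elements of $\NS\otimes Y$ of class $c$ with $D\cdot F$ dominant, taken modulo the elements $F\otimes\alpha_i^\vee$. All the terms are non-negative, and only finitely many such $D$ have $q(D)$ below a given bound.
\end{lem}

\begin{proof}
There are such $D$, because the Weyl group acts trivially on $\pi_1(G)$. By~\eqref{eqn:q},
$$
  -\frac12D^2=\frac12\,q(D)-\sum_i\varpi_i(D\cdot H)\,\la\alpha_i^\vee,D\cdot F\ra .
$$
Adding $F\otimes\alpha_i^\vee$ to $D$ adds $1$ to $\varpi_i(D\cdot H)$. It does not change $c$, $q(D)$, $D\cdot F$ or the other $\varpi_j(D\cdot H)$. So among the admissible translates of $D$, the least value of $-D^2/2$ is attained when $-1<\varpi_i(D\cdot H)\leq 0$ for all $i$. The finiteness holds because $q$ is positive definite modulo $F\otimes\fa$ and the coroot lattice has finite index in $Y$.
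\end{proof}

\begin{thm}
\label{thm:main}
Let $H$ be any polarisation of $X$. There is an $H$-semistable $G$-bundle of class $c$ and charge $k$ if and only if $k-k_H(c)$ is a non-negative integer.
\end{thm}

\begin{proof}
Let $E$ be semistable, and take a reduction to $B$ of class $D$ with $D\cdot F$ dominant. The determinant of the $i$-th standard maximal parabolic subalgebra is a positive multiple of $\varpi_i$, so $\varpi_i(D\cdot H)\leq 0$. Thus $D$ is admissible, and~\eqref{eqn:colength} gives $k\geq -D^2/2\geq k_H(c)$. The difference $k-k_H(c)$ is an integer, as both numbers are charges of bundles of class $c$.

For the converse, fix an admissible $D$ of class $c$. By proposition~\ref{prop:raise} and lemma~\ref{lem:limit}, it is enough to find one semistable bundle of class $c$ and charge at most $-D^2/2$.

For a set $I$ of indices of simple roots, let $L_I$ be the corresponding Levi subgroup and $d_I$ the projection of $D$ to $\NS\otimes\fa_{L_I}$. Call a pair $(I,t)$, with $0\leq t<\infty$, \emph{good} if
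\begin{itemize}
\item $d_I\cdot H_t$ is dominant, and
\item there is an $H_t$-semistable $L_I$-bundle of charge at most $-D^2/2$ whose class is the image of $D$.
\end{itemize}

To begin, let $I$ consist of the $i$ with $\alpha_i(D\cdot F)=0$. A $T$-bundle of class $D$ induces an $H_\infty$-semistable $L_I$-bundle. Also $d_I\cdot F=D\cdot F$, and every $\alpha_i$ with $i\notin I$ is positive on this vector. By theorem~\ref{thm:monotone}, $(I,t)$ is good for large $t$.

Given a good pair $(I,t)$, let $t'\in[0,t]$ be least with $d_I\cdot H_{t'}$ dominant. By theorem~\ref{thm:monotone}, $(I,t')$ is good. If $t'>0$, then $\alpha_i(d_I\cdot H_{t'})=0$ for some $i\notin I$. Put $I'=I\cup\{i\}$. Then $d_I\cdot H_{t'}$ lies in $\fa_{L_{I'}}$ and equals $d_{I'}\cdot H_{t'}$. So the induced $L_{I'}$-bundle is $H_{t'}$-semistable, and $(I',t')$ is good. Since $I$ grows at each step, we arrive at a good pair $(I,0)$.

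For this pair put $y=d_I\cdot H$. It is dominant, and it differs from $D\cdot H$ by a combination of the $\alpha_i^\vee$ with $i\in I$. Therefore
$$
  \la y,y\ra=\sum_i\varpi_i(y)\,\la\alpha_i^\vee,y\ra=\sum_{i\notin I}\varpi_i(D\cdot H)\,\la\alpha_i^\vee,y\ra\leq 0 .
$$
So $y=0$, and the $G$-bundle induced by our $L_I$-bundle is $H$-semistable.
\end{proof}

Let us call {\bf core} an $H$-stable $L$-bundle $E_L$, for some $L$, with $d(E_L)\cdot H=0$. Every $H$-semistable $G$-bundle $E$ gives a core whose class maps to $c(E)$ and whose charge is at most $k(E)$. Indeed, if $E$ is not stable we pass to the Levi bundle of a reduction of degree zero, and we repeat this while it is possible.

\begin{cor}
\label{cor:asd}
Let $K\subset G$ be a maximal compact subgroup, and give $X$ any K\"ahler metric with class proportional to $H$. The least charge of an antiselfdual $K$-connection on a bundle of class $c$ is $k_H(c)$.
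\end{cor}

\begin{proof}
An antiselfdual connection defines a semistable $G$-bundle, so its charge is at least $k_H(c)$. A stable $L$-bundle has an Einstein--Hermitian connection~\cite{RS}~\cite{AB}. Its mean curvature is proportional to $d(E_L)\cdot H$, so for a core it is antiselfdual. Now take a core of a semistable bundle of charge $k_H(c)$.
\end{proof}

\section{The stable case}
\label{sec:stable}

A {\bf wall} of charge $k$ is a set $\{H:\delta\cdot H=0\}$, where $\delta\in\Lambda$, $\delta\cdot F\neq 0$ and $-\delta^2\leq 2k$. The walls are proper linear sections of the ample cone, and they are locally finite by the Hodge index theorem. For $H$ outside them, we shall deform a core to a stable $G$-bundle.

Let $E_L$ be a core and $Z$ the connected centre of $L$. Write $\fg=\bigoplus\fg_\chi$ for the decomposition into weight spaces of $Z$, so that $\fg_0=\fl$. The bundles $\cV_\chi=E_L(\fg_\chi)$ are $H$-semistable of degree zero, and $\cV_{-\chi}=\cV_\chi^\vee$. The Lie algebra of a Levi subgroup $M\supset L$ is a sum of some of the $\fg_\chi$, and so is that of each of the finitely many parabolic subgroups of $M$ containing $L$.

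We call the core {\bf separated} if no two of the $\cV_\chi$ have a common Jordan--H\"older factor, up to double duals. This can always be arranged without changing the class or the charge. For this, twist $E_L$ by the $Z$-bundle pulled back from a general point $\xi$ of $\Pic^0(C)\otimes\Hom(\CC^*,Z)$. This tensors $\cV_\chi$ with $\pi^*\chi(\xi)$. For $\chi\neq\chi'$, the map $\xi\mapsto(\chi-\chi')(\xi)$ is onto $\Pic^0(C)$. On the other hand, taking determinants, only finitely many twists can carry a given stable bundle to another given one.

\begin{lem}
\label{lem:smooth}
Let $E_L$ be a separated core, $M\supset L$, and $\cE$ an $M$-bundle on $X'\times\Aff^1$ such that $E_0$ is induced by $E_L$. Let $\kappa=\sum\kappa_\chi$, with $\kappa_\chi\in H^1(X',\cV_\chi)$, be the Kodaira--Spencer class at $0$. Suppose that for every maximal parabolic subgroup $Q\subset M$ containing $L$ there is a $\chi$ with $\kappa_\chi\neq 0$ and $\fg_\chi\not\subset\fq$. Then $E_z$ is $H$-stable for very general $z$.
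\end{lem}

\begin{proof}
Suppose that $E_z$ has a reduction of non-negative degree to a maximal parabolic subgroup, and apply lemma~\ref{lem:limit}. As $E_0$ is semistable, $R=0$ and the limit reduction gives a saturated subsheaf $\cQ\subset\ad E_0$ of degree zero.

Since the core is separated, $\cQ$ is the direct sum of the sheaves $\cQ\cap\cV_\chi$, and each of these has degree zero. So the general fibre of $\cQ$ is a parabolic subalgebra normalised by $Z$. Hence it meets $\fl$ in a parabolic subalgebra. This defines a reduction of $E_L$ of degree zero, and by stability the subalgebra is the whole of $\fl$. Thus $\cQ=E_L(\fq)$ for a maximal parabolic subgroup $Q\supset L$. Put $\cR=\ad E_0/\cQ$. Then $\Hom(\cQ,\cR)=0$, again because the core is separated.

Let $X''\subset X'$ be the complement of a finite set, with $X''\times\{o\}\subset\Omega$. Choose a formal parameter $w$ at $o$ in which $S\to\Aff^1$ is $w\mapsto w^m$. Over $X''$, the subbundle $\cQ$ deforms with $\ad\cE$ to all orders in $w$. Modulo $w^m$ the family $\cE$ is constant. So is the deformation of $\cQ$, by induction on the order, since $H^0(X'',\cQ^\vee\otimes\cR)=0$. The obstruction to extending it to the next order is the image of $\kappa$ in $H^1(X'',\cQ^\vee\otimes\cR)$ under the adjoint action. This image is therefore zero.

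Every $y\in\fa_L$ is a section of $\cV_0\subset\cQ$. Evaluating on it, we get $\chi(y)\kappa_\chi|_{X''}=0$ whenever $\fg_\chi\not\subset\fq$. Such a $\chi$ is not zero. Restriction from $X'$ to $X''$ is injective on $H^1$ of a vector bundle, as points have depth two. So all these $\kappa_\chi$ vanish, against the hypothesis.
\end{proof}

\begin{thm}
\label{thm:stable}
Suppose that $H$ lies on no wall of charge $k$ and that $(g,k)\neq(1,0)$. There is an $H$-stable $G$-bundle of class $c$ and charge $k$ if and only if $k-k_H(c)$ is a non-negative integer.
\end{thm}

\begin{proof}
The condition is necessary by theorem~\ref{thm:main}. If it holds, there are cores of charge at most $k$ whose class maps to $c$. Choose one, $E_L$, with $L$ of the largest possible dimension, and make it separated. By proposition~\ref{prop:raise} and lemma~\ref{lem:limit}, it is enough to find a stable $G$-bundle of class $c$ and charge at most $k$. So we can suppose $L\neq G$.

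By~\eqref{eqn:bog}, $-d(E_L)^2\leq 2k$. As $H$ lies on no wall, $d(E_L)\cdot F=0$. So all the $\cV_\chi$ have $F$-degree zero, and lemma~\ref{lem:jac} applies to them.

Suppose that for some $\chi\neq 0$ both $H^1(C,\pi_*\cV_\chi)$ and $H^1(C,\pi_*\cV_{-\chi})$ are non-zero. Cover $C$ by two affine open sets $U_1$, $U_2$, and represent non-zero classes in these groups by sections $a_\pm$ of $\cV_{\pm\chi}$ over $\pi^{-1}(U_1\cap U_2)$. Let $M$ be the centraliser of the identity component of $\ker\chi\subset Z$, and $E_0$ the $M$-bundle induced by $E_L$. Regluing $E_0$ by the automorphism
$$
  \exp(za_+)\exp(za_-),
$$
which is polynomial in $z$, we get an $M$-bundle on $X\times\Aff^1$ with $\kappa_\chi\neq 0$ and $\kappa_{-\chi}\neq 0$. Now $L$ is a maximal proper Levi subgroup of $M$, so it lies in exactly two maximal parabolic subgroups. One of them omits $\fg_\chi$ and the other omits $\fg_{-\chi}$. By lemma~\ref{lem:smooth}, the very general $E_z$ is a core. It has the class and charge of $E_0$, and this contradicts the choice of $L$.

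By lemma~\ref{lem:jac}, we conclude that $g=1$ and that for each $\chi\neq 0$ one of $\cV_{\pm\chi}$ is a pull-back from $C$. By duality both are. The representation $V=\bigoplus_{\chi\neq 0}\fg_\chi$ of $\fl$ is faithful, since its kernel is a proper ideal of $\fg$. So $\cV_0$ is a direct summand of $E_L(\End V)$, and it is a pull-back too. Hence the $G$-bundle $E$ induced by $E_L$ has charge zero and splitting type zero. In particular $k$ is an integer, and $k\geq 1$ by hypothesis.

The orbit of a highest root vector is irreducible and spans $\fg$. So it contains an element $n$ lying in none of the proper parabolic subalgebras that contain $\fl$. Apply proposition~\ref{prop:raise} to $E$ with this $n$, identifying the fibre of $\ad E$ at $p$ with $\fg$ by a point of $E_L$. The family satisfies the hypothesis of lemma~\ref{lem:smooth} for $M=G$. We obtain a stable $G$-bundle of class $c$ and charge $1\leq k$.
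\end{proof}

\begin{rem}
The exception is genuine. A stable bundle of charge zero is flat, and $\pi_1(X)=\pi_1(C)$. So for $k=0$ the question is one about bundles on $C$, and an elliptic curve has, for instance, no stable $SL_2$-bundles.
\end{rem}

\begin{cor}
Give $X$ a K\"ahler metric with class proportional to $H$, and suppose that $H$ lies on no wall of charge $k$. A $K$-bundle of class $c$ and charge $k$ has an antiselfdual connection if and only if $k\geq k_H(c)$.
\end{cor}

\begin{proof}
This follows from theorem~\ref{thm:stable} and~\cite{RS}~\cite{AB}, together with corollary~\ref{cor:asd} for the necessity and for the case $k=0$.
\end{proof}

\section{The minimal case}
\label{sec:minimal}

Suppose in this section that $\pi$ is a $\PP^1$-bundle. The element $c\cdot F\in\pi_1(G)$ is a coset of the coroot lattice in $Y$. It contains a unique dominant element $\lambda_c$ of least length, which is zero or a minuscule coweight. The non-zero values of $|\lambda_c|^2$ are as follows.
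$$
\begin{array}{c|c|c|c|c|c}
  A_{n-1} & B_n & C_n & D_n & E_6 & E_7\\ \hline
  j(n-j)/n,\ \ 0<j<n & 1 & n/2 & 1,\ \ n/4 & 4/3 & 3/2
\end{array}
$$

\begin{cor}
\label{cor:minimal}
Let $X$ be a $\PP^1$-bundle over a curve of genus $g\geq 1$. A topological $G$-bundle of class $c$ and charge $k$ has an $H$-semistable holomorphic structure if and only if
$$
  k\geq\frac12\,|\lambda_c|^2\,H^2 .
$$
If $H$ lies on no wall of charge $k$ and $(g,k)\neq(1,0)$, it then has an $H$-stable one.
\end{cor}

\begin{proof}
The space $\NS\otimes\RR/\RR F$ is spanned by $H$, and $q(H)=H^2$. So $q(D)=|D\cdot F|^2H^2$, and lemma~\ref{lem:formula} gives $k_H(c)\geq\frac12|\lambda_c|^2H^2$.

As $\pi$ has a section, there is a $D$ of class $c$ with $D\cdot F=\lambda_c$. A minuscule coweight is the fundamental coweight of a long simple root $\alpha_j$, so $\la\alpha_i^\vee,\lambda_c\ra$ is $1$ for $i=j$ and $0$ otherwise. Thus, whether or not $\lambda_c=0$, the sum in lemma~\ref{lem:formula} is less than $1$ for this $D$, and
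$$
  \frac12|\lambda_c|^2H^2\leq k_H(c)<\frac12|\lambda_c|^2H^2+1 .
$$
Since $k-k_H(c)\in\ZZ$, the result follows from theorems~\ref{thm:main} and~\ref{thm:stable}.
\end{proof}

For vector bundles of rank $r\geq 2$ with $c_1\cdot F\equiv j\pmod r$ and $0\leq j<r$, the inequality reads $2rc_2-(r-1)c_1^2\geq j(r-j)H^2$. This is the bound found in~\cite[proposition 4.1]{Y1} for $e>2g-2$ and in~\cite{Y2} for $g=1$.

\section{Conjecture}
\label{sec:conj}

Theorem~\ref{thm:main} holds on the walls, but theorem~\ref{thm:stable} says nothing there. We expect the following.

\medskip
\noindent{\bf Conjecture.}
Let $g\geq 2$ and let $H$ be any polarisation. There is an $H$-stable $G$-bundle of class $c$ and charge $k$ if and only if there is a $D$ of class $c$ such that $D\cdot F$ is dominant, $\varpi_i(D\cdot H)<0$ for all $i$, and $k+D^2/2$ is a non-negative integer.
\medskip

The first paragraph of the proof of theorem~\ref{thm:main} shows that the condition is necessary. We have not proved that it is sufficient on a wall. There some $\cV_\chi$ may have negative $F$-degree, and lemma~\ref{lem:jac} then provides only one of the two classes used in the proof of theorem~\ref{thm:stable}.

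\section*{Appendix. Unbalanced bundles on non-minimal surfaces}

On a minimal surface, the minimum in~\eqref{eqn:kH} is attained with $D\cdot F=\lambda_c$. We show here that no bound on $D\cdot F$ depending only on $G$ is valid on all non-minimal surfaces, already for $G=PGL_2$. In this case $Y=\ZZ\omega$ with $\la\omega,\omega\ra=1/2$. An element $D=\zeta\otimes\omega$ has class $\zeta$ mod $2$ and charge $-\zeta^2/4$, and it is admissible when $\zeta\cdot F\geq 0\geq\zeta\cdot H$.

Fix integers $m\geq 2$ and $a>\max(2m^2,2g)$. Let $\sigma$ be the class of $C\times\mathrm{pt}$ in $C\times\PP^1$. Take a general pencil in a very ample linear system of class $m\sigma+aF$, and let $X$ be the blow-up at its $2ma$ base points, with exceptional classes $e_i$. The members of the pencil have class $\Gamma=m\sigma+aF-\sum e_i$ on $X$. Containing a fibre is a condition of codimension $m\geq 2$, so no member contains one. Hence the map $X\to C\times\PP^1$ given by $\pi$ and the pencil is finite, and $H=(\Gamma+F)/m$ is a polarisation.

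Let $c=\Gamma$ mod $2$. The class $\zeta=\Gamma-2F$ has $\zeta\cdot F=m$, $\zeta\cdot H=-1$ and $\zeta^2=-4m$. So $k_H(c)\leq m$. Any $\zeta\equiv\Gamma\pmod 2$ has the form $j\sigma+bF-\sum m_ie_i$ with all the $m_i$ odd, and
$$
  q(\zeta)=\sum_i\Big(m_i-\frac jm\Big)^2+\frac{2j^2}{m}.
$$
If $\zeta$ is admissible and $j<m$, this gives $-\zeta^2\geq q(\zeta)\geq 2a/m>4m$. By the first paragraph of the proof of theorem~\ref{thm:main}, every semistable bundle of class $c$ and least charge therefore restricts to the general fibre as $\PP(\cO\oplus\cO(j))$ with $j\geq m$.

\end{document}
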